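\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,eurosym,fullpage,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EFDG}{\textsc{EF-DG}\xspace}
\newcommand{\EFODG}{\textsc{EF1-DG}\xspace}
\newcommand{\EFDGN}{\textsc{EF-DG}~(\#)\xspace}
\newcommand{\EFODGN}{\textsc{EF1-DG}~(\#)\xspace}
\newcommand{\EFDGW}{\textsc{EF-DG}~(\euro)\xspace}
\newcommand{\EFODGW}{\textsc{EF1-DG}~(\euro)\xspace}
\newcommand{\km}{k^-}
\newcommand{\lm}{\ell^-}
\newcommand{\lp}{\ell^+}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\inst}{|\mathcal{I}|}

\title{Short Proofs for Eliminating Envy by Donating Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boehmer, Bredereck, Heeger, Knop, and Luo asked how hard it is to make a given allocation envy-free (EF), or envy-free up to one good (EF1), by donating few resources or little welfare.
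We give short, self-contained proofs of their central results, each in a stronger form.
For EF1 and identical valuations, letting every agent keep its best resource turns fairness into one knapsack constraint per agent.
For arbitrary valuations, welfare is maximized by letting envied agents walk down a sorted list of bundles.
Minimizing the number of donations encodes \textsc{Vertex Cover} with a single gadget.
As a by-product, for both EF and EF1, the general problem is polynomial-time solvable for bundles of size two and NP-hard for bundles of size three.
\end{abstract}

\section{Introduction}

Ida has inherited a clock worth 5. Her brother Jon has inherited a piano worth 20 and three chairs worth 4, 3, and 2.
Ida is willing to overlook one of Jon's items, but she insists that the rest of his share be worth no more than her clock.
Their aunt, who has to restore the peace, may give items to charity.
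Giving away the piano would do, but so would giving away the best chair.
On reflection, she sees that there is never a reason to touch the piano: Ida overlooks one item anyway, and it may as well be that one.
All that is left to decide is which chairs fit into a budget of 5.

The aunt faces an instance of \textsc{EF1 by Donating Goods}, a problem introduced together with its EF counterpart by Boehmer et al.~\cite{BBHKL}.
We show that her observation, and two others that are just as elementary, suffice to prove the central theorems on these problems.

\subsection{Related Work}

Aziz et al.~\cite{ASW} and Dorn et al.~\cite{DHS} studied deleting resources to reach fairness under ordinal preferences.
Boehmer et al.~\cite{BBHKL} considered additive valuations and a fixed initial allocation.
More recently, Bentert et al.~\cite{BBDJK} examined adding resources instead of deleting them, and Bredereck et al.~\cite{BKLS} examined envy-free partial allocations when no initial allocation is given.
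For the theorems treated here, we know of no proofs other than those of Boehmer et al. All comparisons refer to the arXiv version of their paper.

We use none of their results, but we do reuse several of their ideas.
These are refilling the bundles of poor agents, keeping only boundedly many resources of each value, lowering utilities monotonically, and the gadget that forces a choice between one deletion and two.
The exchange in Lemma~\ref{lem:top} also occurs in their preprocessing, where it is applied to one resource of very large value.
Lemma~\ref{lem:dp} is the classical dynamic program for \textsc{Subset Sum}~\cite{Bellman}.
The invariant in Lemma~\ref{lem:list} is the one behind the optimality of deferred acceptance~\cite{GS}, and the procedure can be seen as arc consistency for max-closed constraints~\cite{JC}.

\begin{table}[t]
\caption{Overview of the results, with $\delta:=\min\{d,w_a\}$. In the first row, $\ell$ may be either $\lp$ or $\lm$. The triples are bounds on $(d,w_a,w_r)$.}
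\label{tab:results}
\centering\small
\begin{tabular}{l|l|l}
 & Boehmer et al.~\cite{BBHKL} & This paper\\ \midrule
\EFODG, identical val. & $\bigO(\ell^6+\inst)$ & $\bigO(\ell^5+\inst)$ (Th.~\ref{thm:identical})\\ \midrule
\EFDGN, 0/1-val. & NP-h.\ for $(3,4,3)$ & NP-h.\ for $(3,3,3)$ (Th.~\ref{thm:hard})\\
\EFODGN, 0/1-val. & NP-h.\ for $(7,7,3)$ & NP-h.\ for $(3,5,3)$ (Th.~\ref{thm:hard})\\ \midrule
\textsc{EF-/EF1-DG}~(\euro) & $\bigO(4^{\delta}\delta n^2+\inst)$ & $\bigO(2^{\delta}\delta n^2+\inst)$ (Th.~\ref{thm:fpt})\\
\textsc{EF-/EF1-DG}, $d\le 2$ & -- & $\bigO(n^2+\inst)$ (Co.~\ref{cor:two})
\end{tabular}
\end{table}

\subsection{Our Contributions}

The paper of Boehmer et al.\ has two parts and does not single out one main theorem, so we treat the principal result of each part.
In the first part, this is the algorithm for EF1 and identical valuations \cite[Section~3.1]{BBHKL}.
In the second, it is the contrast that heads their list of highlights: for small bundles, bounding the number of donations is NP-hard, whereas bounding the welfare loss is fixed-parameter tractable \cite[Section~4.1]{BBHKL}.
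Table~\ref{tab:results} lists the statements, using the notation of Section~\ref{sec:prelim}. The proofs simplify as follows.

\begin{itemize}
\item \emph{Identical valuations (Theorem~\ref{thm:identical}).}
The original proof develops a separate algorithm for each of the two parameters.
Both guess the best remaining resource of every agent, solve a subset-sum problem for every guess, and combine the answers through a case distinction and \textsc{Multiple-Choice Knapsack}.
We show that there is nothing to guess. One computation of sumsets then serves both parameters.
\item \emph{Hardness (Theorem~\ref{thm:hard}).}
The original reduction has set gadgets and element gadgets, and it needs a two-sided counting argument. For EF1, it is extended by further resources and only sketched.
We need one gadget, and one argument covers EF and EF1 in full.
\item \emph{Fixed-parameter tractability (Theorem~\ref{thm:fpt}).}
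The original algorithm solves an optimization problem in every round and is justified by an exchange argument within an induction.
In ours, a round moves a pointer by one position, and correctness is one chain of inequalities.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Resource Allocation.}
There are a set $A$ of $n$ agents and a set $R$ of $m$ resources.
Agent $a$ has an additive utility function $u_a$ with values in $\mathbb{N}_0$, and it \emph{likes} a resource $r$ if $u_a(r)>0$.
An allocation $\sigma$ gives the agents pairwise disjoint bundles $\sigma(a)\subseteq R$. Its \emph{welfare} is $\sum_{a}u_a(\sigma(a))$.

To treat both fairness notions at once, for an agent $b$ and a bundle $B$ we set
\[
h_b(B):=u_b(B)\quad\text{for EF},\qquad\qquad
h_b(B):=\min_{r\in R}u_b(B\setminus\{r\})\quad\text{for EF1}.
\]
In both cases, $h_b(\emptyset)=0$ and $h_b$ is monotone under inclusion.
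Agent $b$ \emph{objects} to an agent $a\ne b$ in $\sigma$ if $h_b(\sigma(a))>u_b(\sigma(b))$.
An allocation without objections is \emph{fair}, that is, EF or EF1, respectively.

\paragraph{Envy-Freeness by Donating Goods.}
A \emph{sub-allocation} of $\pi$ is an allocation $\sigma$ with $\sigma(a)\subseteq\pi(a)$ for all $a$. The resources that $\sigma$ omits are \emph{deleted}.

\begin{center}
\begin{minipage}{0.93\linewidth}
\textsc{EF/EF1 by Donating Goods} (\EFDG/\EFODG)\\
\textbf{Input:} Agents, resources, utilities, an allocation $\pi$ of all resources, and $\km,\lp\in\mathbb{N}_0$.\\
\textbf{Question:} Does $\pi$ have a fair sub-allocation that deletes at most $\km$ resources and has welfare at least $\lp$?
\end{minipage}
\end{center}

The \emph{number variant} (\#) is the case $\lp=0$, and the \emph{welfare variant} (\euro) is the case $\km=m$.
The permitted welfare loss is $\lm:=\sum_a u_a(\pi(a))-\lp$. We assume $\lm\ge0$, since otherwise the answer is no.
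Further, $d$ is the size of a largest bundle of $\pi$, $w_a$ is the largest number of resources liked by one agent, and $w_r$ is the largest number of agents liking one resource.
The input size is $\inst$. As in~\cite{BBHKL}, basic arithmetic takes constant time.

\paragraph{Auxiliary Problems.}
We rely on two classical facts.
First, the median of a list of numbers can be found in linear time~\cite{BFPRT}.
Second, \textsc{Vertex Cover} is NP-hard on graphs of maximum degree three~\cite{GJS}. This problem asks whether a graph has a set of at most $t$ vertices that meets every edge.

\section{Binary Valuations}

This section concerns EF1 when all agents share one utility function $u$, which may be encoded in binary.
Resources of value zero affect neither fairness nor welfare and need never be deleted.
We therefore remove them from the instance, leaving $\km$ and $\lp$ unchanged, and assume that all values are positive.

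\subsection{EF1 and Identical Valuations}

Fix an order of the resources by value, breaking ties arbitrarily, and call the most valuable resource of a nonempty bundle in this order its \emph{top}.
Let $T_a$ consist of the top of $\pi(a)$, with $T_a=\emptyset$ if $\pi(a)=\emptyset$, and set
\[
Q_a:=\pi(a)\setminus T_a,\qquad \mu:=\min_{a\in A}u(\pi(a)).
\]
A \emph{selection} consists of a set $K_a\subseteq Q_a$ with $u(K_a)\le\mu$ for each agent $a$.
It represents the sub-allocation $a\mapsto T_a\cup K_a$.
The next lemma lets us optimize over selections and forget about envy.

\begin{lemma}\label{lem:top}
An instance of \EFODG with identical valuations is a yes-instance if and only if some selection deletes at most $\km$ resources and has welfare at least $\lp$.
If $n\mu\ge\lp$, then the welfare condition on the selection can be dropped.
\end{lemma}

\begin{proof}
($\Rightarrow$) Let $\sigma$ be a solution, and let $K_a$ be $\sigma(a)$ without its top (if any).
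Then $K_a\subseteq Q_a$, because the top of $\pi(a)$, if it lies in $\sigma(a)$, is also the top of $\sigma(a)$.
Some agent has utility at most $\mu$ in $\sigma$ and objects to nobody, so $u(K_a)\le\mu$ for all $a$.
Finally, $T_a\cup K_a$ is at least as large and at least as valuable as $\sigma(a)$.

($\Leftarrow$) Take a selection.
While some agent has $u(T_a\cup K_a)<\mu$, add to $K_a$ any resource $r\in Q_a\setminus K_a$, which exists as $u(\pi(a))\ge\mu$.
We still have a selection, since $u(K_a)+u(r)\le u(K_a)+u(T_a)<\mu$.
In the end, every bundle is worth at least $\mu$, and at most $\mu$ without its top.
So the allocation is EF1 and has welfare at least $n\mu$.
As we only added resources, the bounds met by the original selection are still met.
\end{proof}

\subsection{Welfare of Deleted or Remaining Resources}

What remains is a knapsack problem with one constraint per agent. The following routine will be applied once to the deleted resources and once to the remaining ones.

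\begin{lemma}\label{lem:dp}
Let $L\in\mathbb{N}_0$, and let an interval $J_a$ be given for each agent $a$ in a set $A'\subseteq A$.
In $\bigO(|A'|(L+1)^4+\inst)$ time, one can compute all pairs $\sum_{a\in A'}(|X_a|,u(X_a))$ with second entry at most $L$ that arise from sets $X_a\subseteq Q_a$ with $u(X_a)\in J_a$.
\end{lemma}

\begin{proof}
Values are positive integers, so all these pairs lie in the grid $\{0,\dots,L\}^2$.
Moreover, it suffices to keep in each $Q_a$ at most $L$ resources of each of the values $1,\dots,L$.
This takes one pass with $L$ counters and leaves $|Q_a|\le L^2$.

For sets $P$ and $P'$ of grid points, let $P\oplus P'$ be the set of all sums $p+p'$ with $p\in P$ and $p'\in P'$ that lie in the grid.
The pairs we seek form the set
\[
\bigoplus_{a\in A'}P_a,\qquad\text{where}\quad
P_a:=\Bigl\{(k,\ell)\in\bigoplus_{r\in Q_a}\{(0,0),(1,u(r))\}\ \Bigm|\ \ell\in J_a\Bigr\}
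\]
and an empty sum is $\{(0,0)\}$.
For each agent, this requires at most $L^2$ inner operations of cost $\bigO((L+1)^2)$ and one outer operation of cost $\bigO((L+1)^4)$.
\end{proof}

\begin{theorem}\label{thm:identical}
With identical valuations, \EFODG is solvable in $\bigO((\lm)^5+\inst)$ time and also in $\bigO((\lp)^5+\inst)$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:top}, we only have to search for a suitable selection.

\textbf{Parameter $\lm$.}
We choose the deleted sets $X_a=Q_a\setminus K_a$, subject to $u(X_a)\ge u(Q_a)-\mu$.
Agents with $u(Q_a)\le\mu$ need not delete anything. Let $A'$ be the set of all other agents.
Each of them loses value at least one, so we reject if $|A'|>\lm$.
Otherwise, we apply Lemma~\ref{lem:dp} with $L=\lm$ and $J_a=[u(Q_a)-\mu,\infty)$. We accept if and only if some pair has first entry at most $\km$.

\textbf{Parameter $\lp$.}
If $n\mu\ge\lp$, then only the sizes $|K_a|$ matter.
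Each agent maximizes $|K_a|$ by taking the cheapest resources of $Q_a$ for as long as they fit into $\mu$, and we compare the number of deletions with $\km$.
This takes linear time: split $Q_a$ into halves at the median; if the cheaper half fits, take it and recurse on the other half with the remaining capacity; otherwise recurse on the cheaper half.

If $n\mu<\lp$, we apply Lemma~\ref{lem:dp} with $A'=A$, $L=n\mu$, and $J_a=[0,\mu]$. This yields the total size and value of the sets $K_a$ for all selections.
We accept if and only if some pair $(k,\ell)$ satisfies $k+\sum_a|T_a|\ge m-\km$ and $\ell+\sum_a u(T_a)\ge\lp$.
The running time is $\bigO(\inst)$ if $\mu=0$. Otherwise $n\le L<\lp$, and it is $\bigO((\lp)^5+\inst)$.
\end{proof}

\section{Unary Valuations}

We now allow the agents to have different valuations and consider sparse instances.
The hardness result needs only the values $0$ and $1$, while the algorithms work for binary encodings as well.

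\subsection{Sparse Instances: Number of Deleted Resources}

The number variant is hard because an agent may have to choose between keeping many resources and keeping a resource it likes. Three resources are enough to create this choice.

\begin{theorem}\label{thm:hard}
With 0/1-valuations, \EFDGN is NP-hard for $d=3$, $w_a\le3$, and $w_r=3$, and \EFODGN is NP-hard for $d=3$, $w_a\le5$, and $w_r=3$.\footnote{The exact parameter values of~\cite{BBHKL} can be reached by padding. For EF, add two agents holding two new resources each, all four liked only by the first of them. For EF1, add one agent holding seven new resources that only it likes.}
\end{theorem}

\begin{proof}
Let $(G=(V,E),t)$ be an instance of \textsc{Vertex Cover} of maximum degree three.
Orient $G$ so that all in-degrees and out-degrees are at most two. To do so, join a new vertex to all vertices of odd degree and follow an Euler tour in each component.

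For each $v\in V$, create an agent $a_v$ that holds three resources $x_v,y_v,z_v$ and likes $x_v$.
Create also two \emph{guards} for $v$, one liking $x_v$ and $y_v$, the other liking $x_v$ and $z_v$.
\begin{itemize}
\item For EF, every guard holds one further resource that only it likes. For every arc $(v,w)$, agent $a_v$ likes $y_w$.
\item For EF1, guards hold nothing. For every arc $(v,w)$, agent $a_v$ likes $y_w$ and $z_w$.
\end{itemize}
Liked resources have value $1$, all others have value $0$, and $\km:=|V|+t$.
The bounds on $d$, $w_a$, and $w_r$ follow from the bounds on the in-degrees and out-degrees.

($\Rightarrow$) Let $C$ be a vertex cover of size at most $t$.
Let $a_v$ keep $\{x_v\}$ if $v\in C$ and $\{y_v,z_v\}$ otherwise, and let the guards keep what they have. This deletes $|V|+|C|\le\km$ resources.
A guard likes only one remaining resource outside its own bundle, so it does not object.
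If $v\in C$, then $a_v$ has utility $1$ and likes at most one (EF) or two (EF1) resources in any other bundle, so it does not object.
If $v\notin C$, then all neighbors of $v$ lie in $C$, so $a_v$ likes no remaining resource at all.

($\Leftarrow$) Consider a solution.
A guard has utility at most $1$ (EF) or $0$ (EF1), so it would object if $a_v$ kept both resources that this guard likes.
Hence $a_v$ keeps either $\{y_v,z_v\}$ or at most one resource. Let $C$ be the set of vertices of the second kind.
At least $|V|+|C|$ resources are deleted, so $|C|\le t$.
If an arc $(v,w)$ had no endpoint in $C$, then $a_v$ would have utility $0$ and like one (EF) or two (EF1) resources kept by $a_w$, so it would object.
Thus $C$ is a vertex cover.
\end{proof}

\subsection{Sparse Instances: Welfare of Deleted Resources}

In the welfare variant the above choice disappears, because the objective and the agents rank bundles in the same way. Each agent can therefore try its bundles from best to worst.

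\begin{lemma}\label{lem:list}
Let each agent $a$ have a list of at most $N$ distinct subsets of $\pi(a)$, each of size at most $\delta$, where $\delta\ge1$. Suppose that the list is sorted by non-increasing $u_a$ and ends with $\emptyset$.
In $\bigO(N\delta n^2)$ time, one can find a fair allocation $\sigma^*$ of listed bundles with the following property: for every fair allocation $\sigma$ of listed bundles and every agent $a$, the bundle $\sigma^*(a)$ is listed no later than $\sigma(a)$.
\end{lemma}

\begin{proof}
Every agent starts with its first bundle.
While there is an agent to whom somebody objects, one such agent moves on to its next bundle.
Nobody objects to the holder of $\emptyset$, so after at most $nN$ moves we reach a fair allocation $\sigma^*$.

Let $\sigma$ be a fair allocation of listed bundles. Suppose that so far no agent has moved past its bundle in $\sigma$, and let $\tau$ be the current allocation.
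If $\tau(a)=\sigma(a)$, then all $b\ne a$ satisfy
\[
h_b(\tau(a))=h_b(\sigma(a))\le u_b(\sigma(b))\le u_b(\tau(b)),
\]
so $a$ is not the next to move. Hence no agent ever moves past its bundle in $\sigma$.

For the running time, we maintain the set of agents to whom somebody objects.
Utilities never increase, so an agent stays in this set until it moves.
Thus we test all pairs once, and after each move we retest only the $2(n-1)$ ordered pairs that involve the moving agent. Each test takes $\bigO(\delta)$ time.
\end{proof}

\begin{theorem}\label{thm:fpt}
\EFDGW and \EFODGW are solvable in $\bigO(2^{\delta}\delta n^2+\inst)$ time, where $\delta=\min\{d,w_a\}$.
\end{theorem}

\begin{proof}
Deleting the resources that their holders do not like changes no utility and, as $h_b$ is monotone, preserves fairness.
So we delete them at the outset, which leaves at most $\delta$ resources per agent. If $\delta=0$, nothing is left and we accept if and only if $\lp=0$.
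Otherwise, we sort all subsets of each bundle by the holder's utility, in $\bigO(2^\delta\delta n)$ total time, and apply Lemma~\ref{lem:list}.
The resulting allocation maximizes the utility of every agent among fair sub-allocations. It remains to compare its welfare with $\lp$.
\end{proof}

The same lemma shows that the bound $d=3$ in Theorem~\ref{thm:hard} cannot be lowered unless $\mathrm{P}=\mathrm{NP}$.

\begin{corollary}\label{cor:two}
For $d\le2$, \EFDG and \EFODG are solvable in $\bigO(n^2+\inst)$ time.
\end{corollary}

\begin{proof}
If $\pi(a)=\{x,y\}$ with $u_a(x)\ge u_a(y)$, use the list $\{x,y\},\{x\},\{y\},\emptyset$. For smaller bundles, list all subsets by decreasing size.
Along each list, neither size nor utility increases.
So the allocation from Lemma~\ref{lem:list} simultaneously minimizes the number of deletions and maximizes the welfare.
\end{proof}

\section{Conclusion}

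We reproved the central results of Boehmer et al.\ with better running times and under tighter restrictions, and we located the onset of NP-hardness at bundle size three.
In both algorithms, the step that removes most of the work is to sort first: resources by value in Lemma~\ref{lem:top}, and bundles by utility in Lemma~\ref{lem:list}.
We did not try to optimize the exponent in Theorem~\ref{thm:identical} or the bounds on $w_a$ and $w_r$ in Theorem~\ref{thm:hard}, and determining their best values is a natural next step.

\end{document}
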